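\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\FO}{\mathsf{FO}}
\newcommand{\FOl}{\FO(<)}
\newcommand{\FOe}{\FO(<,\equiv)}
\newcommand{\FOm}{\FO(<,\mathsf{MOD})}
\newcommand{\PS}{\textsc{PSpace}}
\newcommand{\ES}{\textsc{ExpSpace}}
\newcommand{\LTL}{\textsl{LTL}}
\newcommand{\nx}{{\raisebox{0.2ex}{$\scriptstyle\bigcirc$}}}
\newcommand{\Rn}{\nx_{\!F}}
\newcommand{\Ln}{\nx_{\!P}}
\newcommand{\Rb}{\Box_F}
\newcommand{\Lb}{\Box_P}
\newcommand{\Rd}{\Diamond_F}
\newcommand{\Ld}{\Diamond_P}
\newcommand{\U}{\mathbin{\mathcal U}}
\newcommand{\Si}{\mathbin{\mathcal S}}
\newcommand{\Hn}{\LTL_{\textit{horn}}^{\scriptscriptstyle\bigcirc}}
\newcommand{\Hb}{\LTL_{\textit{horn}}^{\Box{\scriptscriptstyle\bigcirc}}}
\newcommand{\TO}{\mathcal O}
\newcommand{\q}{\boldsymbol q}
\newcommand{\A}{\mathfrak A}
\newcommand{\lang}{\mathcal L}
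\newcommand{\kp}{\varkappa}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\lm}{{\triangleright}}
\newcommand{\rmk}{{\triangleleft}}
\newcommand{\F}{\mathbb F}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Deciding FO-definability for Pebble Automata and FO-rewritability
of Linear Horn Queries in Linear Temporal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how hard it is to recognise that a regular language, or an
ontology-mediated query (OMQ) in linear temporal logic, is expressible in
$\FOl$, $\FOe$ or $\FOm$. Kurucz, Ryzhikov, Savateev and Zakharyaschev proved
these problems \PS-complete for two-way automata and for atomic OMQs with a
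linear Horn ontology that uses next-time operators only. They left open the
$\FOm$ case for positive queries, and the effect of allowing $\Box$ in linear
Horn ontologies or `since' and `until' in queries. We answer all three
questions. The first problem is \PS-complete. Deciding $\FOl$- and
$\FOe$-rewritability stays \PS-complete when $\Box$, `since' and `until' are
added together. In contrast, either $\Box$ in the ontology or `until' in the
query makes $\FOm$-rewritability \ES-complete. We establish the same gap for
two-way automata with one pebble: their $\FOl$- and $\FOe$-definability is
\PS-complete, while $\FOm$-definability is \ES-complete.
\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
An ontology-mediated query (OMQ) $\q=(\TO,\kp)$ asks what follows about $\kp$
from incomplete data and an ontology $\TO$. If $\q$ can be rewritten into a
first-order query, then an ordinary database engine can answer it. When the
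data is timestamped and $\q$ is written in linear temporal logic \LTL, three
target languages arise: $\FOl$, its extension $\FOe$ with the predicates
$x\equiv 0\pmod N$, and its extension $\FOm$ with quantifiers that count
modulo $N$. One would like to find the weakest target language for a given OMQ
automatically.

\begin{example}
A monitor polls two sensors in turn, as described by the axioms
\[
\textit{Start}\to\Rn\textit{Poll}_0,\qquad
\textit{Poll}_i\to\Rn\textit{Poll}_{1-i},\qquad
\textit{Poll}_i\land\textit{Reply}_i\to\textit{Ok}\qquad(i=0,1).
\]
The query $\textit{Start}\land(\textit{Ok}\U\textit{Stop})$ looks for sessions
in which every poll was answered. It depends on the parity of distances from
\textit{Start}, and is rewritable into $\FOe$ but not into $\FOl$. The
ontology is linear: each axiom has at most one derived premise. However, the
`until' operator $\U$ puts this OMQ outside the classes for which
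rewritability was known to be decidable in polynomial space.
\end{example}

\paragraph{Problems and related work.}
The data instances on which an \LTL{} OMQ returns `yes' form a regular
language, and rewritability of the OMQ amounts to definability of that
language. A regular language is $\FOe$-definable iff it is in
$\textsc{AC}^0$. It is in $\textsc{ACC}^0$ if it is $\FOm$-definable, and
$\textsc{NC}^1$-complete otherwise \cite{BCST,Straubing}. Deciding
$\FOl$-definability for DFAs is \PS-complete \cite{Stern,CH}.

The closest earlier work is that of Kurucz, Ryzhikov, Savateev and
Zakharyaschev \cite{KRSZ}. They showed that all three definability problems
are \PS-complete for DFAs and for two-way nondeterministic automata (2NFAs),
and that all three rewritability problems are \ES-complete for arbitrary
\LTL{} OMQs. For linear Horn ontologies with the next-time operators $\nx$
only, they obtained \PS-completeness for atomic queries and, in the cases of
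$\FOl$ and $\FOe$, for positive queries. They asked for the complexity of the
remaining $\FOm$ case, and whether their bounds survive the addition of $\Box$
to such ontologies or of `since' and `until' to the queries.

Later work has addressed other directions. Artale, Gnatenko, Ryzhikov and
Zakharyaschev \cite{AGRZ} add an object dimension and study linear monadic
datalog with $\nx$ and $\Diamond$. G\"oller and Manuel \cite{GM1,GM2} classify
regular languages by circuit size and prove the classification \PS-complete
for NFAs. To our knowledge, the three questions above have remained open.

\paragraph{Our contribution.}
We settle these questions and extend the result on 2NFAs to automata with a
pebble, which can be exponentially smaller \cite{GH}. Table~\ref{tab} gives
the resulting picture. OMAQs have atomic queries, OMPQs have positive queries
with $\nx$, $\Box$, $\Diamond$, and OMPQ$^+$s may also use `since' and
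`until'. For all the new entries, the best previous bounds we know of are
\PS-hardness and membership in \ES.

\begin{table}[ht]\centering\small
\begin{tabular}{lcc}\toprule
input & $\FOl$ and $\FOe$ & $\FOm$\\\midrule
2NFAs & \PS{} \cite{KRSZ} & \PS{} \cite{KRSZ}\\
one-pebble 2DFAs and 2NFAs & \PS{} [Th.~\ref{th:pebble}] & \ES{} [Th.~\ref{th:pebble}]\\\midrule
linear $\Hn$ OMAQs & \PS{} \cite{KRSZ} & \PS{} \cite{KRSZ}\\
linear $\Hn$ OMPQs & \PS{} \cite{KRSZ} & \PS{} [Th.~\ref{th:mod}]\\
linear $\Hn$ OMPQ$^+$s & \PS{} [Th.~\ref{th:fo}] & \ES{} [Th.~\ref{th:hard}]\\
linear $\Hb$ OMAQs, OMPQs, OMPQ$^+$s & \PS{} [Th.~\ref{th:fo}] & \ES{} [Th.~\ref{th:hard}]\\\bottomrule
\end{tabular}
\caption{Deciding definability and rewritability. All bounds are tight.}
\label{tab}
\end{table}

As $\PS\ne\ES$, the gap between the two columns is unconditional. Its source
is group-theoretic. Failure of $\FOl$- or $\FOe$-definability is always
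witnessed by a group element of prime-power order, and for our inputs such
orders are polynomial. Failure of $\FOm$-definability is witnessed by an
unsolvable group, and we can force every such witness to be exponentially
large. Its elements then serve as addresses of the cells of an
exponential-space computation.

\paragraph{Structure.}
Section~\ref{sec:prel} fixes notation. Section~\ref{sec:crit} gives a
criterion for $\FOl$- and $\FOe$-definability, and Section~\ref{sec:hard}
constructs the language behind our lower bounds. We apply both to pebble
automata in Section~\ref{sec:pebble} and to OMQs in Section~\ref{sec:omq}.
Section~\ref{sec:concl} lists some remaining problems.

\section{Preliminaries}\label{sec:prel}

\paragraph{Temporal ontology-mediated queries.}
An interpretation assigns a subset of $\mathbb Z$ to every atom. The future
operators $\Rn,\Rb,\Rd,\U$ and the past operators $\Ln,\Lb,\Ld,\Si$ are
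strict. For example, $\varphi\U\psi$ holds at $i$ if $\psi$ holds at some
$j>i$ and $\varphi$ holds at all times strictly between $i$ and $j$.

A \emph{basic concept} is an atom prefixed by a possibly empty sequence of
$\nx$- and $\Box$-operators. An $\Hb$ \emph{ontology} is a finite set of
axioms $C_1\land\dots\land C_k\to C$, required to hold at all times, in which
the $C_i$ are basic concepts and $C$ is a basic concept or $\bot$. It is an
$\Hn$ ontology if it contains no $\Box$. A basic concept is \emph{IDB} if its
atom occurs on the right-hand side of an axiom. The ontology is \emph{linear}
if every left-hand side has at most one IDB concept.

A pair $\q=(\TO,\kp)$ is an \emph{OMPQ$^+$} if $\kp$ is built from atoms using
$\land$, $\lor$ and the eight temporal operators. It is an \emph{OMPQ} if
$\kp$ has no $\U$ or $\Si$, and an \emph{OMAQ} if $\kp$ is an atom. For a
finite set $\Xi$ of atoms, a $\Xi$-\emph{ABox} is a word $w=a_1\dots a_n$ over
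$2^\Xi$, which asserts the atoms in $a_i$ at time $i$. A \emph{Boolean} OMQ
returns `yes' over $w$ if $\kp$ holds somewhere in every model of $\TO$ and
$w$. A \emph{specific} OMQ returns the $i\in[1,n]$ at which $\kp$ holds in
every model. If $\TO$ is $\bot$-free, then $\TO$ and $w$ have a least model,
called \emph{canonical}. As $\kp$ is monotone, it suffices to evaluate $\kp$
in that model.

Let $\lang$ be $\FOl$, $\FOe$ or $\FOm$. An OMQ is $\lang$-\emph{rewritable}
over $\Xi$-ABoxes if some $\lang$-formula, evaluated on $([1,n],<,w)$, gives
its answers over every $\Xi$-ABox $w$. The input to the rewritability problem
is $\q$ together with $\Xi$. A Boolean $\q$ is $\lang$-rewritable iff the
language $L_\Xi(\q)$ of its `yes'-instances is $\lang$-definable. This is a
change of signature that does not depend on the syntax of $\q$
\cite[Theorem~5]{KRSZ}.

We use the following results of \cite{KRSZ}, each of which holds for all three
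$\lang$. Deciding $\lang$-definability is \PS-hard for DFAs (Theorem~8) and in
\PS{} for 2NFAs (Theorem~15). Deciding $\lang$-rewritability of Boolean and
specific linear $\Hn$ OMAQs is \PS-complete (Theorem~22).

\paragraph{Monoids and groups.}
Let $\eta\colon\Sigma^*\to M(L)$ be the syntactic morphism of a regular
language $L$. A \emph{group in} a semigroup is a subsemigroup that is a group.
The following characterisations are classical \cite{BCST,Straubing}:
\begin{itemize}\itemsep0pt
\item $L$ is $\FOl$-definable iff all groups in $M(L)$ are trivial;
\item $L$ is $\FOe$-definable iff no set $\eta(\Sigma^t)$ contains a
nontrivial group;
\item $L$ is $\FOm$-definable iff all groups in $M(L)$ are solvable.
\end{itemize}
If $e$ is an idempotent in the minimal ideal of a finite semigroup $S$, then
$eSe$ is a group. Any homomorphism from $S$ onto a group maps $eSe$ onto that
group. We refer to this as \emph{lifting}. A group is \emph{perfect} if it is
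generated by commutators. The last term $G^\infty$ of the derived series of a
finite group $G$ is perfect, and it is trivial iff $G$ is solvable. Every
homomorphism $f$ satisfies $f(G^\infty)=f(G)^\infty$.

\paragraph{Behaviours and pumping.}
We use two-way behaviours in the style of Shepherdson \cite{Shep}. A word
$w=a_1\dots a_n$ has \emph{cuts} $0,\dots,n$, with position $i$ lying between
cuts $i-1$ and $i$. Let $C$ be a finite set of \emph{channels}, each directed
left or right. A \emph{fact} is a pair $(\chi,c)$ of a channel and a cut. The
\emph{inputs} of position $i$ are the right-directed facts at cut $i-1$ and
the left-directed facts at cut $i$. The other facts at these two cuts are its
\emph{outputs}. Similarly, the \emph{entries} of $w$ are the right-directed
facts at cut $0$ and the left-directed facts at cut $n$. Its \emph{exits} are
the left-directed facts at cut $0$ and the right-directed facts at cut $n$.

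A \emph{wiring} assigns to each letter a set of edges that lead from inputs,
or from an extra vertex $\star$, to outputs. It turns $w$ into a directed
graph $G_w$ on the facts and $\star$. The \emph{behaviour}
$h(w)\subseteq(C\cup\{\star\})\times C$ records which exits are reachable from
which entries and from $\star$. One can compute $h(ww')$ from $h(w)$ and
$h(w')$ in polynomial time, and so $h$ is a morphism onto a finite monoid.

The next lemma is the usual pumping argument for two-way automata on unary
words (cf.~\cite{Chrobak}).

\begin{lemma}\label{l:period}
Let $\ell=\mathrm{lcm}(1,\dots,|C|)$. Then $h(u^m)=h(u^{m+\ell})$ for all
words $u$ and all large enough $m$.
\end{lemma}
\begin{proof}
As the monoid is finite, it suffices to show $h(u^m)\subseteq h(u^{m+\ell})$
for $m\ge|C|$. A path that starts at $\star$, or starts and finishes at the
same end of $u^m$, survives if we add copies of $u$ at the end opposite to its
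exit. Now take a path that crosses $u^m$, say from left to right. For
$j=0,\dots,|C|$, consider its first visit to the cut after the $j$th copy of
$u$. Two of these visits, for $j<j'$, use the same channel. Follow the path up
to the visit for $j'$, and continue with its part after the visit for $j$,
shifted right by $j'-j$ copies. The resulting path crosses $u^{m+j'-j}$.
Repeat this $\ell/(j'-j)$ times.
\end{proof}

For any morphism $h$ from $\Sigma^*$ to a finite monoid, let $\FO[h]$ be
first-order logic whose variables range over cuts. Its atomic formulas are
$z<z'$, `the letter after $z$ is $a$', and `$z\le z'$ and the factor between
$z$ and $z'$ has image $b$ under $h$'. All $\FO[h]$-definable properties are
regular. The following is a form of the standard fact that star-free
operations create no new groups (cf.~\cite{PZ}).

\begin{lemma}\label{l:pump}
Suppose $h(u^m)=h(u^{m+k})$ for all large $m$. For every $\FO[h]$-formula
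$\varphi$, there is $m_\varphi$ such that $\varphi$ has the same value in
$xu^my$ and $xu^{m+k}y$ whenever $m\ge m_\varphi$ and its free variables are
assigned to the same cuts of $x$ and $y$.
\end{lemma}
\begin{proof}
The atomic and Boolean cases are immediate. For $\varphi=\exists z\,\psi$, put
$m_\varphi=2m_\psi+k+1$. A witness in $x$ or $y$ is handled by the induction
hypothesis. Any other witness in $xu^my$ has at least $m_\psi$ full copies of
$u$ on one side, and we can insert $k$ copies there. Any other witness in
$xu^{m+k}y$ has at least $m_\psi+k$ full copies on one side, and we can delete
$k$ of them.
\end{proof}

\section{Characterising FO-definability by short cycles}\label{sec:crit}

Our criterion is modelled on Theorems~6, 24 and~26 of \cite{KRSZ}. The main
difference is the bound on the cycle length, which lets us apply it to
nondeterministic automata of exponential size.

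Let $\A$ be an NFA over $\Sigma$ with a set $I$ of initial states and two sets
$F_0,F_1$ of final states. We write $s\to_w s'$ if $\A$ has a run on $w$ from
$s$ to $s'$, and use the same notation for sets of states. We say that $\A$
\emph{certifies} $L$ if $I\to_wF_1$ implies $w\in L$, and $I\to_wF_0$ implies
$w\notin L$. A \emph{selection} is a map $\rho$ from pairs of words to states
such that
\[
\rho(\varepsilon,w)\in I,\qquad
\rho(\alpha,a\beta)\to_a\rho(\alpha a,\beta),\qquad
\rho(w,\varepsilon)\in F_0\cup F_1
\]
for all words $w,\alpha,\beta$ and letters $a$, and such that all the
languages $L_s=\{\alpha\$\beta\mid\rho(\alpha,\beta)=s\}$ are regular. Thus,
$\rho$ picks one run on every word. It has \emph{period} $\ell$ if, for every
$u$ and all large enough $m$, replacing a factor $u^m$ of $\alpha$ or $\beta$
with $u^{m+\ell}$ never changes $\rho(\alpha,\beta)$.

\begin{theorem}\label{th:crit}
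Suppose that $\A$ certifies $L$ and has a selection of period $\ell$, and that
every prime power dividing $\ell$ is at most $k_0$.

$(i)$ $L$ is not $\FOl$-definable iff there are $k\in[2,k_0]$,
$\delta\in\{0,1\}$, words $x,u,y$ and states $s^d_i$, for $d\in\{0,1\}$ and
$i\in\mathbb Z_k$, such that, for all $d$ and $i$,
\begin{equation}\label{eq:cycle}
I\to_x s^d_0,\qquad s^d_i\to_u s^d_{i+1},\qquad
s^0_0\to_y F_\delta,\qquad s^1_1\to_y F_{1-\delta}.
\end{equation}

$(ii)$ $L$ is not $\FOe$-definable iff these can be chosen together with a
word $v$ such that $|v|=|u|$ and $s^d_i\to_v s^d_i$ for all $d$ and $i$.
\end{theorem}
\begin{proof}
$(\Leftarrow)$ By \eqref{eq:cycle}, $\eta(u^{km})\ne\eta(u^{km+1})$ for all
$m$. So the powers of $\eta(u)$ contain a nontrivial group, which proves
$(i)$. For $(ii)$, choose $j\ge1$ such that the set $\eta(\Sigma^{|u|})^j$ is
idempotent in the power semigroup of $M(L)$. The word $uv^{j-1}$ can replace
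$u$ in \eqref{eq:cycle}, and the images of all its positive powers lie in
$\eta(\Sigma^{j|u|})$.

$(\Rightarrow)$ Let $\gamma$ be the product of the syntactic morphisms of the
$L_s$, restricted to $\Sigma^*$. Then $\rho(\alpha,\beta)$ depends only on
$\gamma(\alpha)$ and $\gamma(\beta)$, and so $\eta$ factors through $\gamma$.
Also, $\gamma(u^m)=\gamma(u^{m+\ell})$ for large $m$. Hence the order of every
element of a group in $\gamma(\Sigma^*)$ divides $\ell$.

For $(i)$, lift a nontrivial group in $M(L)$ to a group $H$ in
$\gamma(\Sigma^*)$. As $H$ is generated by its elements of prime-power order,
one of them, $\gamma(u)$, has a nontrivial image in $M(L)$.

For $(ii)$, take $u_0,v_0\in\Sigma^t$ such that $\eta(u_0)$ generates a
nontrivial group with identity $\eta(v_0)$. Let $S=\gamma(\{u_0,v_0\}^+)$, and
take $f\in\{u_0,v_0\}^+$ such that $\gamma(f)$ is an idempotent and
$H=\gamma(f)S\gamma(f)$ is a group. The words
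\[
u_1=(fu_0f)(fv_0f)^{|H|-1},\qquad v_1=(fv_0f)^{|H|}
\]
have the same length, $\gamma(u_1)\in H$, $\eta(u_1)=\eta(u_0)$, and
$\gamma(v_1)$ is the identity of $H$. Some power $\gamma(u_1^j)$, $j\ge1$, has
prime-power order and a nontrivial image in $M(L)$. Put $u=u_1^j$ and
$v=v_1^j$.

In both cases, the order $k$ of $\gamma(u)$ lies in $[2,k_0]$, and
$\eta(u^k)\ne\eta(u^{k+1})$. Take $x_0,y_0$ such that exactly one of
$x_0u^ky_0$ and $x_0u^{k+1}y_0$ is in $L$. Let $x=x_0u^k$ and $y=u^ky_0$. Then
exactly one of $xy$ and $xuy$ is in $L$. The identity of $H$ is absorbed by
$\gamma(x)$ on the right and by $\gamma(y)$ on the left. It follows that the
states $s^d_i=\rho(xu^i,\,u^{k-i+d}y)$, for $0\le i<k$, are as required.
\end{proof}

Suppose that $\A$ depends on the input to a decision problem. We call $\A$
\emph{succinct} if its letters and states are strings of polynomial length,
and its sets of letters, states, transitions, initial and final states are
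decidable in polynomial space.

\begin{corollary}\label{c:alg}
If, in Theorem~\ref{th:crit}, $\A$ is succinct and $k_0$ is polynomial, then
$\FOl$- and $\FOe$-definability of $L$ are decidable in \PS, and
$\FOm$-definability is decidable in \ES.
\end{corollary}
\begin{proof}
Guess $k$, $\delta$ and the $2k$ states. Then guess $x$, the pair $(u,v)$ and
$y$ letter by letter, keeping only the current states of at most $4k$ runs.
Savitch's theorem gives the first claim. For the second, write down $\A$ and
apply the \PS{} algorithm for 2NFAs. With $F_1$ as its accepting states, $\A$
accepts $L$.
\end{proof}

\section{Deciding $\FOm$-definability: a hard language}\label{sec:hard}

An instance of \emph{exponential corridor tiling} consists of a finite set
$\Theta$ of tiles, relations $\mathsf H,\mathsf V\subseteq\Theta^2$, an
initial and a final tile, and a number $n\ge1$ in unary. A \emph{solution} is
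an array of tiles with $2^n$ columns and any positive number of rows. It
starts with the initial tile and ends with the final one, its horizontal
neighbours are in $\mathsf H$, and its vertical neighbours are in $\mathsf V$.
Deciding whether a solution exists is \ES-complete \cite{Boas}. We fix an
instance and assume that $\mathsf V\neq\Theta^2$, adding an unusable tile if
necessary.

\paragraph{The group.}
Choose a prime $p\equiv7\pmod{15}$ such that the multiplicative order of $3$
modulo $p$ is at least $n$. The primes modulo which $3$ has a smaller order
divide $\prod_{0<j<n}(3^j-1)$, so there are $O(n^2)$ of them. By the prime
number theorem for arithmetic progressions, we can find $p=O(n^3)$ in
polynomial time.

Let $T=\mathrm{PSL}_2(p)$. This group is simple and unsolvable. As $p>5$ and
$p\not\equiv\pm1\pmod{10}$, all of its proper subgroups are solvable
\cite[Theorem~2.1]{King}. The use of this property in a hardness proof comes
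from \cite[Lemma~10]{KRSZ}. We need three elements of $T$:
\[
r\colon z\mapsto z+1,\qquad t\colon z\mapsto\omega z,\qquad
s\colon z\mapsto-1/z,
\]
where $\omega=(\omega^2)^2$ is a primitive cube root of unity in $\F_p$. Then
$r$ has order $p$, $t$ has order $3$, and $sts^{-1}=t^{-1}$.

Let $\Delta$ be the disjoint union of $\Theta$, $\{0,1,\#\}$ and $T$. For
$w\in\Delta^*$, let $\pi(w)\in T$ be the product of the $T$-letters in $w$.
Regard $E=T\times T$ as the edge set of a Cayley graph, with $(g,x)$ leading
from $g$ to $gx$. Define $c(w)\in\F_3^E$ by letting $c(w)(g,x)$ be the number,
modulo $3$, of factorisations $w=w'xw''$ with $\pi(w')=g$. The group $T$ acts
freely on $E$ by $g'(g,x)=(g'g,x)$, and hence it acts on $\F_3^E$. We have
$c(ww')=c(w)+\pi(w)c(w')$. So $\phi(w)=(c(w),\pi(w))$ is a morphism onto a
subgroup $G$ of $\F_3^E\rtimes T$. This is the Gasch\"utz extension of $T$
\cite{Gas,AB}.

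For $v\in\F_3^E$ and $e\in E$, let $v[e]=(v(re),\dots,v(r^ne))\in\F_3^n$.

\begin{lemma}\label{l:large}
Let $H$ be an unsolvable subgroup of $G$, and let $W=\{v\mid(v,1)\in H\}$.
Then $W$ is a $T$-invariant subspace and $\{v[e]\mid v\in W\}=\F_3^n$ for some
$e\in E$.
\end{lemma}
\begin{proof}
As $W$ is abelian, the projection of $H$ to $T$ is unsolvable, and so equals
$T$. Conjugation in $H$ shows that $W$ is $T$-invariant. Take
$\hat t=(c(w),t)$ and $\hat s$ in $H$ that project to $t$ and $s$.

We first show that $\hat t^{\,3}\ne1$. Choose $\psi\colon T\to\F_3$ with
$\psi(tg)=\psi(g)+1$ for all $g$, and give the edge $(g,x)$ the weight
$\psi(gx)-\psi(g)$. The weighted sum of the entries of $c(w)$ telescopes to
$\psi(t)-\psi(1)=1$. The weights are constant on the
$\langle t\rangle$-orbits in $E$, so the entries of $c(w)$ have a nonzero sum
over some orbit. This sum is an entry of $c(w)+tc(w)+t^2c(w)$, which is the
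first component of $\hat t^{\,3}$.

Next, $r$ acts nontrivially on $W$. Otherwise the simple group $T$ acts
trivially, and so $W$ is central in $H$. We have
$\hat s\hat t\hat s^{-1}=\hat t^{-1}z$ with $z\in W$. Since
$\hat t^{\,3}\in W$ and $z^3=1$, cubing gives $\hat t^{\,3}=\hat t^{-3}$. As
$W$ has exponent $3$, this yields $\hat t^{\,3}=1$, a contradiction.

Thus, some vector in $W$ is not constant on some orbit
$(re,r^2e,\dots,r^pe)$. The restrictions of the vectors in $W$ to this orbit
form a cyclic code, that is, an ideal of $\F_3[Y]/(Y^p-1)$. The ideal is
generated by a polynomial $g$ with $fg=Y^p-1$ for some $f$. As the code has a
non-constant word, $f$ has an irreducible factor of $(Y^p-1)/(Y-1)$. The
degree of such a factor is the order of $3$ modulo $p$, so $\deg f\ge n$. The
codewords $g,Yg,\dots,Y^{n-1}g$ therefore have degree less than $p$. Since
$g(0)\ne0$, their first $n$ coefficients form an invertible triangular matrix.
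\end{proof}

\paragraph{The language.}
A \emph{cell} is a tile followed by $n$ bits, which form its \emph{address}. A
\emph{row} is a sequence of $2^n$ cells with addresses $0,\dots,2^n-1$ whose
neighbouring tiles are in $\mathsf H$. A \emph{block} is a word
$\#R_1\#\dots\#R_m\#$, $m\ge1$, made of rows whose first cell has the initial
tile and whose last cell has the final tile. Note that $\mathsf V$ is not
checked. A word is \emph{well-formed} if it is $B_1x_1\dots B_mx_m$, $m\ge0$,
for blocks $B_i$ and letters $x_i\in T$.

A \emph{pattern} prescribes letters at some of $O(n)$ consecutive positions.
Let $\lm$ and $\rmk$ be end-markers. There is a polynomial set of
\emph{forbidden} patterns that $\lm w\rmk$ avoids iff $w$ is well-formed.
Indeed, each condition on addresses concerns one bit, and either all the less
significant bits of the preceding address or just one of them. All other
conditions concern a bounded number of letters. We tabulate the violations.

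A cell that is preceded by a prefix $w'$ of a well-formed word is
$e$-\emph{marked} if its address is $c(w')[e]$. A \emph{test} is a triple
$(e,\tau,\tau')$ with $e\in E$ and $(\tau,\tau')\in\Theta^2\setminus\mathsf V$.
A well-formed word \emph{fails} this test if an $e$-marked cell with tile
$\tau$ is followed by an $e$-marked cell with tile $\tau'$, with exactly one
$\#$ between them. Two such cells lie in consecutive rows of the same block.
They also have the same address, because $c$ does not change within a block.
Define
\[
K=\{w\in\Delta^*\mid w\text{ is well-formed, }\pi(w)=1
\text{ and $w$ fails no test}\}.
\]

\begin{theorem}\label{th:K}
$K$ is $\FOm$-definable iff the tiling instance has no solution.
\end{theorem}
\begin{proof}
$K$ is $\FO[\phi]$-definable, and so regular. Let $\eta$ be its syntactic
morphism.

Suppose that a block $B$ encodes a solution. Then $Bx_1\dots Bx_m\in K$ iff
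$x_1\cdots x_m=1$ in $T$. Hence $\eta(Bx_1\dots Bx_m)\mapsto x_1\cdots x_m$ is
a well-defined homomorphism from a submonoid of $M(K)$ onto $T$. By lifting,
$M(K)$ contains an unsolvable group.

Now suppose that there is no solution but $M(K)$ contains an unsolvable group
$\Gamma$. Lift $\Gamma$ to a group $\hat H$ in the image of $(\phi,\eta)$, and
let $S$ be the set of words mapped into $\hat H$. If $\phi(u)=1$, then
$\eta(u^m)=\eta(u^{m+1})$ for large $m$ by Lemma~\ref{l:pump}. So the
projection of $\hat H$ to $G$ is injective, and $H=\phi(S)$ is unsolvable.
Take $W$ and $e$ from Lemma~\ref{l:large}.

Every word in $S$ is a factor of a word in $K$. Otherwise its image would be a
zero of $M(K)$ lying in the nontrivial group $\Gamma$. Choose $u\in S$ with
$\pi(u)\ne1$. Then $uu$ has at least two $T$-letters, and so $uu=u'Bu''$,
where $B$ is a block standing between two of them. As $B$ does not encode a
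solution, two consecutive rows of $B$ have tiles $(\tau,\tau')\notin\mathsf V$
at some address $b$.

For each $v\in W$, choose $y_v,y'_v\in S$ with $\phi(y_v)=(v,1)$ and
$\phi(y_vuuy_v')=1$. Let $z\in S$ be the concatenation of all the words
$y_vuuy'_v$, and take $\alpha,\beta$ with $\alpha z\beta\in K$. The copy of
$B$ in the factor for $v$ is preceded by a prefix on which $c$ has the value
\[
c(\alpha)+\pi(\alpha)c(u')+\pi(\alpha)v .
\]
As $v$ ranges over $W$, these values range over a coset of $W$. By
Lemma~\ref{l:large}, one of them, $v'$, has $v'[e]=b$. In the corresponding
copy of $B$, the cells with address $b$ are $e$-marked. Hence $\alpha z\beta$
fails the test $(e,\tau,\tau')$, contrary to $\alpha z\beta\in K$.
\end{proof}

\section{Deciding FO-definability of pebble automata}\label{sec:pebble}

A \emph{one-pebble 2NFA} \cite{BH,GI} is a 2NFA working on $\lm w\rmk$, with a
pebble that always lies on the tape. Initially, the head and the pebble are on
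$\lm$. A transition depends on the state, the scanned letter, and whether the
pebble is under the head. If it is, the head may carry the pebble along. The
automaton accepts by reaching a final state. Deterministic automata of this
kind are \emph{one-pebble 2DFAs}.

\begin{theorem}\label{th:pebble}
For one-pebble 2NFAs, and also for one-pebble 2DFAs, deciding $\FOl$- and
$\FOe$-definability is \PS-complete, and deciding $\FOm$-definability is
\ES-complete.
\end{theorem}
\begin{proof}
Let $Q$ be the set of states. We may assume that the automaton accepts by
fetching the pebble and carrying it off the right end in a special state, and
that it never leaves the tape otherwise. Take the channels
$Q\times\{\leftarrow,\rightarrow\}$, a fact meaning that a cut is crossed in a
given state and direction.

We use two wirings. The first describes how the head can enter and leave a
position without the pebble. Let $h$ be its behaviour morphism. The second is
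over triples $(m,a,m')$, where $a$ is a tape letter and $m,m'$ are the
$h$-images of the tape to its left and right. It has an edge from an input
with state $q$ to an output with state $q'$ if the automaton, arriving at such
a position with the pebble in state $q$, can make its next move with the
pebble in the direction of that output and into state $q'$. These edges are
computable from $(m,a,m')$ in polynomial time. Let $h'$ be the behaviour
morphism of the second wiring. Acceptance of $w$ is determined by the
$h'$-image of the word of triples for $\lm w\rmk$.

Let $\A$ have states $(m,m',b)$, with $m,m'$ behaviours for $h$ and $b$ a
behaviour for $h'$, and the transitions
\[
(m,\,h(a)m',\,b)\to_a\bigl(mh(a),\,m',\,b\,h'(m,a,m')\bigr).
\]
A state is initial if $m=h(\lm)$ and $b=h'(1,\lm,m')$. It is final if
$m'=h(\rmk)$, and it belongs to $F_1$ or $F_0$ according to whether
$b\,h'(m,\rmk,1)$ indicates acceptance. This automaton is succinct and
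certifies the language. It has exactly one run from an initial to a final
state on each word, and these runs give a selection.

Let $\ell=\mathrm{lcm}(1,\dots,2|Q|)$, and consider a factor $u^j$ of the
input for large $j$. By Lemma~\ref{l:period}, apart from a bounded number of
copies at both ends, the triples over $u^j$ are periodic, with a period $V$
that spans $\ell$ copies of $u$. Increasing $j$ by $\ell$ inserts one more $V$
and changes no other triple. Increasing $j$ by $\ell^2$ therefore inserts
$V^\ell$, which preserves the $h'$-image by Lemma~\ref{l:period} again. So the
selection has period $\ell^2$, and Corollary~\ref{c:alg} applies with
$k_0=4|Q|^2$.

\PS-hardness is inherited from DFAs. For \ES-hardness, by Theorem~\ref{th:K},
it suffices to construct a polynomial one-pebble 2DFA for $K$. It first checks
the forbidden patterns and the condition $\pi(w)=1$. Then, for each test
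$(e,\tau,\tau')$, it carries the pebble from left to right, stopping at every
cell. For $j=1,\dots,n$ in turn, it walks to $\lm$, returns to the pebble
while computing $\pi(w')$ and $c(w')(r^je)$ for the prefix $w'$ read, and
compares the latter value with the $j$th bit of the address. This tells it
whether the cell is $e$-marked. To detect failure of the test, it remembers
whether it has seen an $e$-marked cell with tile $\tau$ since the last $\#$,
and whether it saw one between the last two $\#$.
\end{proof}

\section{Deciding FO-rewritability of linear Horn OMQs}\label{sec:omq}

\subsection{Canonical models as fixed points}

\begin{lemma}\label{l:nf}
For each $\lang$, deciding $\lang$-rewritability of Boolean and specific
linear $\Hb$ OMPQ$^+$s is polynomially reducible to the case of Boolean
$(\TO,\kp)$ in which $\kp$ has no $\nx$ and all axioms have the form
\[
A_1\land\dots\land A_k\land D\to A .
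\]
Here $A_i\in\Xi$, $A\notin\Xi$ is an atom, and $D$ is $\top$, an atom, or an
atom prefixed by one operator. The reduction takes $\Hn$ OMPQs to $\Hn$ OMPQs.
\end{lemma}
\begin{proof}
The first two steps follow \cite[Lemma~20, Proposition~21]{KRSZ}. Delete each
axiom $\boldsymbol C\to\bot$ and add the disjunct $\Rd\Ld\boldsymbol C$ to
$\kp$. Replace a specific query $\kp$ with the Boolean query $\kp\land X$,
where $X$ is a fresh atom added to $\Xi$. A rewriting $Q(x)$ of the former
gives the rewriting $\exists x\,(Q(x)\land X(x))$ of the latter. In the other
direction, substitute $x=y$ for $X(y)$.

The remaining steps preserve the answers. Over $\mathbb Z$, the operators
$\nx$ commute with all connectives. So we can push them down to the atoms of
$\kp$ and name each resulting concept by a fresh atom and a new axiom. Rename
each IDB atom $A\in\Xi$ to a fresh $A'$ and add $A\to A'$. A non-IDB concept
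that contains $\Box$, or whose atom is not in $\Xi$, is empty in the canonical
model. We drop the axioms with such a premise.

Every remaining non-IDB premise tests an atom of $\Xi$ at a fixed offset.
Split each axiom into a chain of axioms with fresh atoms as follows. Start
from the IDB premise, if any, and peel off its operators one at a time. Then
perform the tests in turn, each time stepping to the required offset and back.
Finally, peel off the operators of the right-hand side. For example,
$A\to\Rb C$ becomes $\Ln A\to A'$, $\Ln A'\to A'$ and $A'\to C$.
\end{proof}

Fix an OMQ in this form, and let $L=L_\Xi(\q)$. The \emph{ontology channels}
are the concepts in $\TO$ that start with a temporal operator. The \emph{query
channels} are disjoint copies of the subformulas of $\Rd\kp\lor\Ld\kp$ whose
main connective is temporal. Future channels are directed left, and past
channels are directed right. For $w=a_1\dots a_n$, the fact $(\chi,c)$ says
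that $\chi$ holds at time $c$ if $\chi$ is a future channel, and at time $c+1$
if it is a past channel. So the inputs of position $i$ describe time $i$. Let
$\sigma^*$ be the set of facts true in the canonical model. Then
\begin{equation}\label{eq:verdict}
w\in L\quad\text{iff}\quad(\Rd\kp,n)\in\sigma^*\text{ or }(\Ld\kp,n)\in\sigma^*.
\end{equation}

The \emph{unfoldings} of $\Rn\psi$, $\Rb\psi$, $\Rd\psi$ and $\varphi\U\psi$
are, respectively,
\[
\psi,\qquad\psi\land\Rb\psi,\qquad\psi\lor\Rd\psi,\qquad
\psi\lor(\varphi\land(\varphi\U\psi)),
\]
and symmetrically for the past. We define a monotone operator $\Phi$ on sets
$\sigma$ of facts. Each fact is \emph{produced} either by a position or by one
of the two infinite tails of $\mathbb Z$.
\begin{itemize}
\item Position $i$ produces its outputs. Close $a_i$ under the axioms, reading
the values of temporal concepts from the inputs in $\sigma$. An output is in
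$\Phi(\sigma)$ if its unfolding is true for these atoms and inputs.
\item The right tail produces the future facts at cut $n$. Consider
interpretations of the atoms at the times after $n$. Let the past channels
start with the values given by $\sigma$ at cut $n$ and then follow their
unfoldings. Future operators have their usual meaning. Among these
interpretations, there is a least one that satisfies $\TO$. A future fact
$(\chi,n)$ is in $\Phi(\sigma)$ if the unfolding of $\chi$ holds in it at time
$n+1$.
\item The left tail produces the past facts at cut $0$ symmetrically.
\end{itemize}
What a tail produces depends only on the facts at the adjacent cut, and not on
$w$. With a fresh atom for each past channel, it is an \LTL{} entailment over
$\mathbb N$, and so can be computed in \PS{} \cite{SC}. Note that the ontology
facts in $\Phi(\sigma)$ depend only on the ontology facts in $\sigma$.

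\begin{lemma}\label{l:fix}
$(i)$ $\Phi(\sigma^*)=\sigma^*$.

$(ii)$ If $\sigma$ contains all the ontology facts of $\Phi(\sigma)$, then it
contains all those of $\sigma^*$.

$(iii)$ No other fixed point of $\Phi$ has the same ontology facts as
$\sigma^*$.
\end{lemma}
\begin{proof}
$(i)$ At each position and on each tail, the canonical model contains the
atoms used in the definition of $\Phi(\sigma^*)$. It contains no others. If we
deleted them, the left-hand sides of the axioms could only shrink, and we
would obtain a smaller model. The claim now follows from the unfoldings.

$(ii)$ Join the sets of atoms and the two tails used in the definition of
$\Phi(\sigma)$ into one interpretation. By induction along the direction of
each channel, every ontology fact true in it belongs to $\sigma$. So the
actual values of the temporal concepts in $\TO$ are bounded by the values used
to close the sets of atoms, including on the tails. Hence the interpretation
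is a model of $\TO$ and $w$, and it contains the canonical one.

$(iii)$ We use induction on query channels. Let $\chi$ be, say, a future
channel. In a fixed point, $(\chi,n)$ is determined by the ontology facts and
the facts for proper subformulas of $\chi$. These facts and $(\chi,c)$
determine $(\chi,c-1)$.
\end{proof}

An ontology fact is \emph{linear} if its channel starts with $\nx$ and it is
produced by a position. All other ontology facts are \emph{special}. Define a
wiring on the ontology channels, with edges into linear facts only. There is
an edge from an input $g$ to a linear output $f$ if $f\in\Phi(\{g\})$, and an
edge from $\star$ to $f$ if $f\in\Phi(\emptyset)$. Let $G_w$ be the resulting
graph, and let $h$ be the behaviour morphism onto a monoid $M$. By the form of
the axioms,
\begin{equation}\label{eq:lin}
\text{a linear fact is in $\Phi(\sigma)$ iff it has an edge from $\star$ or
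from a fact in $\sigma$.}
\end{equation}

\subsection{$\FOl$- and $\FOe$-rewritability}

\begin{theorem}\label{th:fo}
Deciding $\FOl$- and $\FOe$-rewritability of Boolean and specific linear $\Hb$
OMPQ$^+$s is \PS-complete. Deciding their $\FOm$-rewritability is in \ES.
\end{theorem}

The lower bound is inherited from linear $\Hn$ OMAQs. For the upper bounds, an
automaton has to verify that a fixed point is the least one. It does so by
guessing an order of derivation, as in the simulation of two-way alternating
automata by NFAs \cite{GO}. The difficulty is to find an order with a small
period. We use lexicographic ranks, similar to the signatures of \cite{SE},
and show that they can be compared in $\FO[h]$.

A \emph{certificate} for $w$ is a fixed point $\sigma$ of $\Phi$ together with
a map $\rk$ from its ontology facts to a linear order, subject to two
conditions.
\begin{description}
\item[(C1)] Every special $f\in\sigma$ belongs to
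$\Phi(\{g\in\sigma\mid\rk(g)<\rk(f)\})$.
\item[(C2)] Every ontology fact in $\sigma$ is reachable from $\star$ in the
following graph $G'$ on these facts and $\star$. It has the edges $\star\to f$
for special $f$, the edges $\star\to f$ of $G_w$, and the edges $g\to f$ of
$G_w$ with $\rk(g)\le\rk(f)$.
\end{description}

\begin{lemma}\label{l:cert}
Every certificate has $\sigma=\sigma^*$. Moreover, one can choose a
certificate for each $w$ so that, for all channels $\chi,\chi'$, the relations
$(\chi,z)\in\sigma^*$ and $\rk(\chi,z)\le\rk(\chi',z')$ are
$\FO[h]$-definable.
\end{lemma}
\begin{proof}
If a set of ontology facts satisfies (C1) and (C2), then it is contained in
$\sigma^*$. This follows by induction on ranks, using (C1) for special facts,
and then (C2) and \eqref{eq:lin} for the linear facts of the same rank. So
Lemma~\ref{l:fix} gives the first claim.

For the second, list the special facts of each ontology channel in the
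direction of that channel. We call these lists \emph{tracks} and number them
$1,\dots,J$. A track for $\nx$ has one element. A track for $\Box$ has $n+1$
elements, and each of them except the first can be in $\Phi(\sigma)$ only if
its predecessor is in $\sigma$.

A \emph{configuration} $\bt=(t_1,\dots,t_J)$ selects the first $t_j$ elements
of each track $j$. Let $R(\bt)$ be the set of facts reachable in $G_w$ from
$\star$ or from a selected fact. Track $j$ is \emph{stuck} at $\bt$ if it has
no element number $t_j+1$, or if this element is not in $\Phi(R(\bt))$. If all
tracks are stuck at $\bt$, then $R(\bt)$ contains all the ontology facts of
$\Phi(R(\bt))$, and hence of $\sigma^*$.

Call $\bt$ \emph{$j$-admissible} if there is no $\bs$ with $s_i=t_i$ for $i<j$
and $s_j<t_j$ at which all the tracks $j,\dots,J$ are stuck. This depends only
on $t_1,\dots,t_j$ and is preserved when $t_j$ decreases. Call $\bt$
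\emph{admissible} if it is $j$-admissible for all $j$.

\smallskip\noindent\emph{Claim.} Let $j\ge0$, and let $(t_1,\dots,t_j)$ be
$i$-admissible for all $i\le j$. Let $\bs$ be its lexicographically least
extension at which the tracks $j+1,\dots,J$ are stuck. Then $\bs$ is
admissible.

\smallskip
Such an extension exists, since full tracks are stuck. Suppose $\bs'$ shows
that $\bs$ is not $i$-admissible, for some $i>j$. Let $\bs''$ be the pointwise
minimum of $\bs$ and $\bs'$. For each $l>j$, either $s''_l=s_l$ and $l$ is
stuck at $\bs$, or $l\ge i$, $s''_l=s'_l$ and $l$ is stuck at $\bs'$. As
$R(\bs'')\subseteq R(\bs)\cap R(\bs')$, track $l$ is stuck at $\bs''$. But
$\bs''$ is a lexicographically smaller extension than $\bs$. This proves the
claim.

Let $\sigma'$ be the union of the sets $R(\bt)$ over admissible $\bt$. For
$f\in\sigma'$, let $\rk(f)$ be the lexicographically least admissible $\bt$
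with $f\in R(\bt)$. By the claim for $j=0$, the set $\sigma'$ contains all the
ontology facts of $\sigma^*$.

To verify (C1), let $f$ be the $m$th element of track $j$ and $\rk(f)=\bt$.
Then $t_j\ge m$. Apply the claim to $(t_1,\dots,t_{j-1},m-1)$ to obtain an
admissible $\bs$ that is lexicographically smaller than $\bt$. The tracks
after $j$ are stuck at $\bs$. Track $j$ is not, because $\bt$ is
$j$-admissible. So $f\in\Phi(R(\bs))$, and all facts in $R(\bs)$ have a
smaller rank than $f$.

To verify (C2), observe that ranks do not increase along the edges of $G_w$. A
fact $f$ of rank $\bt$ lies at the end of a path from $\star$ or from a fact
selected by $\bt$. All facts on this path are in $R(\bt)$, and so they all
have rank $\bt$. Thus, the path is in $G'$. It follows that $\sigma'$ is the
ontology part of $\sigma^*$ and that $(\sigma^*,\rk)$ is a certificate.

It remains to check definability. Whether two facts are connected by a path in
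$G_w$ that stays between two given cuts is determined by the order of the four
cuts involved and the behaviours of the factors between them. So this relation
is $\FO[h]$-definable. A configuration is coded by $J$ cuts and $J$ bits. The
operator $\Phi$ is local, with the tails acting as fixed Boolean functions.
Hence membership in $R(\bt)$, being stuck, admissibility, the lexicographic
order and the comparison of ranks are all definable. Query facts are definable
by induction on subformulas. For instance, $(\varphi\U\psi,z)$ holds iff
either there is a witness within $w$, or $\varphi$ holds at all positions
after $z$ and $(\varphi\U\psi,n)$ holds. The last fact is a Boolean function
of previously defined facts at cut $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fo}]
The \emph{view} of a certificate at a cut $c$ consists of the facts of
$\sigma$ at $c$, the total preorder induced by $\rk$ on the ontology facts
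among them, and two relations $\lambda,\lambda'$ on these ontology facts and
$\star$. The relation $\lambda$ is reachability in $G'$ by edges whose targets
are produced to the left of $c$. The relation $\lambda'$ is its analogue for
the right. Condition (C2) says that, at every cut, all ontology facts of the
view are reachable from $\star$ in $\lambda\cup\lambda'$.

The states of $\A$ are all tuples of this shape with the latter property.
There is an $a$-transition between two states if their preorders extend to a
total preorder on the disjoint union of their ontology facts such that:
\begin{itemize}\itemsep0pt
\item the equation $\sigma=\Phi(\sigma)$ and (C1) hold for the outputs of a
position with letter $a$;
\item the second $\lambda$ is the one generated by the first $\lambda$ and the
$G'$-edges into these outputs;
\item the first $\lambda'$ is the one generated by the second $\lambda'$ and
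the same edges.
\end{itemize}
A state is initial if the equation and (C1) hold for the facts produced by the
left tail, and $\lambda$ is generated by the edges from $\star$ to the
ontology facts among them. Final states are symmetric, and they are divided
into $F_1$ and $F_0$ by \eqref{eq:verdict}. This automaton is succinct.

The views of any certificate form a run from an initial to a final state.
Conversely, given such a run, we can assign rational ranks cut by cut so as to
respect the preorders of all its transitions. The relations $\lambda,\lambda'$
are then correct by induction from the two ends, and we obtain a certificate.
By Lemma~\ref{l:cert}, $\A$ certifies $L$.

Let $\rho(\alpha,\beta)$ be the view, at the cut after $\alpha$, of the
certificate chosen for $\alpha\beta$ in Lemma~\ref{l:cert}. There, ranks do
not increase along $G_w$. So a path in $G_w$ that starts at a fact of
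$\sigma^*$ lies in $G'$ iff its endpoints have equal ranks. Hence $\lambda$
and $\lambda'$, and with them the whole view, are $\FO[h]$-definable. By
Lemmas~\ref{l:period} and~\ref{l:pump}, $\rho$ is a selection of period
$\mathrm{lcm}(1,\dots,J)$. Apply Corollary~\ref{c:alg} with $k_0=J$.
\end{proof}

\begin{remark}
Lemma~\ref{l:nf} does not need the axioms with $\bot$ to be linear. So
Theorem~\ref{th:fo} also covers core ontologies with $\Box$ and $\nx$, that
is, Horn ontologies whose axioms have at most two basic concepts. This extends
the upper bound of \cite[Theorem~35]{KRSZ}.
\end{remark}

\subsection{$\FOm$-rewritability of linear $\Hn$ OMPQs}

\begin{theorem}\label{th:mod}
Deciding $\FOm$-rewritability of Boolean and specific linear $\Hn$ OMPQs is
\PS-complete.
\end{theorem}

We use an observation from the proof of \cite[Theorem~25]{KRSZ}: the $\Box$-
and $\Diamond$-subformulas of the query keep their values along a cycle. It
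allows us to follow exponentially many runs at once, because they need no
separate memory.

Now $\TO$ has no $\Box$, so the only special facts are the entries. By
Lemma~\ref{l:fix} and \eqref{eq:lin}, the ontology facts of $\sigma^*$ at the
cut between $\alpha$ and $\beta$ depend only on $h(\alpha)$ and $h(\beta)$.
They can be computed in \PS: starting from no entries, alternately apply
$h(\alpha\beta)$ and the two tails until the entries stabilise, and then use
$h(\alpha)$ and $h(\beta)$.

Let $\mathfrak B$ have states $(m,m',\theta)$, where $m,m'\in M$ and $\theta$
is a set of query channels. Such a state describes all the facts at a cut. Its
transitions are $(m,h(a)m',\theta)\to_a(mh(a),m',\theta')$, provided that
$\sigma=\Phi(\sigma)$ holds for the outputs of a position with letter $a$. A
state is initial if $m=1$ and the equation holds for the left tail. Final
states are symmetric and are divided by \eqref{eq:verdict}. Then $\mathfrak B$
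is succinct. By Lemma~\ref{l:fix}, it certifies $L$ and has exactly one run
from an initial to a final state on each word. Let $\rho$ be the resulting
selection.

Every query channel starts with $\Box$ or $\Diamond$. By the unfoldings, its
value can change in only one direction along transitions. Hence
\begin{equation}\label{eq:const}
\text{the component $\theta$ is constant on every cycle of $\mathfrak B$.}
\end{equation}

\begin{lemma}\label{l:mod}
$L$ is not $\FOm$-definable iff there exist
\begin{itemize}\itemsep0pt
\item words $x,y,u_1,\dots,u_k$, with $1\le k\le1+\log_2|M|$, such that the
$h(u_i)$ generate a perfect group $H$ in $M$, whose identity we denote by $e$,
\item elements $g_0,g_1\in H$ and $m,m'\in M$, and sets $\theta_0,\theta_1$ of
query channels
\end{itemize}
such that the states $s_d(b)=(mb,\,b^{-1}g_dm',\,\theta_d)$ satisfy the
following, for $d=0,1$:
\begin{description}
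\item[(a)] $I\to_xs_d(e)$ and $s_d(g_d)\to_yF_d$;
\item[(b)] for all $b\in H$ and $i$, there is a run on $u_i$ from $s_d(b)$ to
$s_d(bh(u_i))$ whose third component is always $\theta_d$.
\end{description}
\end{lemma}
\begin{proof}
$(\Leftarrow)$ Let $Z=\{u_1,\dots,u_k\}^+$. By (a) and (b), for $z\in Z$, we
have $xzy\in L$ if $h(z)=g_1$, and $xzy\notin L$ if $h(z)=g_0$. Lift $H$ to a
group $\hat H$ in $(h,\eta)(Z)$. Then $\hat H^\infty$ also projects onto $H$.
So it contains elements over $g_0$ and $g_1$, and their $\eta$-components
differ. The projection of $\hat H^\infty$ to $M(L)$ is therefore a nontrivial
perfect group, which is unsolvable.

$(\Rightarrow)$ Let $\gamma$ be the product of $h$ and the transition morphism
of $\mathfrak B$. Then $\rho(\alpha,\beta)$ depends only on $\gamma(\alpha)$
and $\gamma(\beta)$, and $\eta$ factors through $\gamma$. Lift an unsolvable
group in $M(L)$ to $\gamma(\Sigma^*)$, and let $\hat H$ be the last term of
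the derived series of the lift. It is perfect and has a nontrivial image in
$M(L)$.

So there are $\hat g_0,\hat g_1\in\hat H$ and words $x,y$ such that
$xzy\in L$ if $\gamma(z)=\hat g_1$, and $xzy\notin L$ if
$\gamma(z)=\hat g_0$. We may assume that $\gamma(x)$ and $\gamma(y)$ absorb
the identity of $\hat H$, by appending a word with this image to $x$ and
prepending it to $y$. Put $m=h(x)$ and $m'=h(y)$, and let $H,g_0,g_1$ be the
projections of $\hat H,\hat g_0,\hat g_1$ to $M$. Each new generator at least
doubles the size of a subgroup. So $H$ is generated by at most $1+\log_2|M|$
elements $h(u_i)$, and we can take $\gamma(u_i)\in\hat H$.

For $\hat b\in\hat H$, let $\rho_d(\hat b)=\rho(xz,z'y)$, where
$\gamma(z)=\hat b$ and $\gamma(z')=\hat b^{-1}\hat g_d$. Then
$\rho_d(\hat b)\to_u\rho_d(\hat b\gamma(u))$ whenever $\gamma(u)\in\hat H$.
For fixed $d$, these states are all reachable from one another. By
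\eqref{eq:const}, they and the runs between them have a single third component
$\theta_d$. Thus, $\rho_d(\hat b)=s_d(b)$ for the projection $b$ of $\hat b$,
and (a) and (b) follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mod}]
Only the upper bound is needed. Guess the elements $h(u_i)$ and
$g_0,g_1,m,m',\theta_0,\theta_1$, all of which have polynomial size.
Membership in $H$ is a reachability problem in a graph with vertex set $M$. So
we can enumerate $H$ in polynomial space and check that it is a group, that it
contains $g_0$ and $g_1$, and that each of its elements is a product of
commutators. For (a), guess $x$ and $y$ letter by letter, following two runs.

For (b), guess $u_i$ letter by letter. At the cut $u_i=u'u''$, store only
$h(u')$ and a guess for $h(u'')$, checking that consecutive guesses agree and
that the first and last are $h(u_i)$ and $1$. The run for $b$ and $d$ must be
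in the state
\[
\bigl(mb\,h(u'),\ h(u'')\,(bh(u_i))^{-1}g_dm',\ \theta_d\bigr)
\]
at this cut. So, at each letter, we can enumerate all $b$ and $d$ and check
the corresponding transitions, reusing space.
\end{proof}

\subsection{\ES-hardness of $\FOm$-rewritability}

\begin{theorem}\label{th:hard}
Deciding $\FOm$-rewritability of Boolean and specific linear $\Hb$ OMPQ$^+$s
is \ES-complete. The lower bound holds for

$(i)$ linear $\Hn$ OMPQ$^+$s, and

$(ii)$ linear $\Hb$ OMAQs.
\end{theorem}
\begin{proof}
The upper bound is in Theorem~\ref{th:fo}. For the lower bounds, we use the
notation of Section~\ref{sec:hard} and treat the letters in
$\Xi=\Delta\cup\{\lm,\rmk\}$ as atoms. The linear $\Hn$ ontology $\TO_0$ has
three groups of axioms.

The first group consists of $a\land b\to\bot$ for distinct $a,b\in\Xi$, an
axiom $\boldsymbol C\to\bot$ for each forbidden pattern $\boldsymbol C$, and
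the axioms $d\to\Rn Z_d$, $Z_d\to\Rn Z_d$ and $Z_d\land d\to\bot$ for
$d\in\{\lm,\rmk\}$. The last three prevent the markers from occurring twice.

The second group computes $\pi$ and $c$. For $e\in E$, $g\in T$, $i\in\F_3$
and $a\in\Delta$, it has
\[
\lm\to\Rn Q^e_{1,0},\qquad
Q^e_{g,i}\land a\to\Rn Q^e_{g\pi(a),\,i'},\qquad
Q^e_{1,i}\land\rmk\to\textit{Fin},
\]
where $i'=i+1$ if $(g,a)=e$, and $i'=i$ otherwise.

The third group has, for all $e$ and $\tau$, the axioms $a\to N^{e,\tau}$ for
$a\in\Delta\setminus\{\tau\}$, and
\[
Q^{r^je}_{g,i}\land\Rn^{\,j}b\to N^{e,\tau}\qquad
(1\le j\le n,\ g\in T,\ i\in\F_3,\ b\in\{0,1\},\ b\ne i).
\]

We say that a consistent ABox \emph{frames} $w\in\Delta^*$ if it contains
$\lm w\rmk$ at consecutive times. Such a $w$ is unique and well-formed. The
atom \textit{Fin} is derived iff the ABox frames some $w$ with $\pi(w)=1$, and
then it holds only at $\rmk$. Within $w$, the atom $N^{e,\tau}$ is false
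exactly at the first positions of the $e$-marked cells with tile $\tau$.

Let $L'$ consist of the inconsistent ABoxes and those that frame a word in
$K$. Inconsistency and well-formedness are $\FOl$-definable. A definition of
$K$, relativised to the interval between the markers, gives one of $L'$.
Conversely, $K$ consists of the well-formed $w$ with $\lm w\rmk\in L'$. So
$L'$ is $\FOm$-definable iff $K$ is. By Theorem~\ref{th:K}, it suffices to
construct polynomial OMQs of the two kinds whose language is $L'$. Our queries
hold either everywhere or nowhere in a canonical model, and so the
construction works for specific OMQs as well.

$(i)$ Let $\xi$ be the disjunction of the letters in $\Delta\setminus\{\#\}$.
Take $\TO_0$ and
\[
\kp=\Rd\Ld\Bigl(\lm\land\Bigl(\bigwedge_{(e,\tau,\tau')}
\varphi_{e,\tau,\tau'}\Bigr)\U\textit{Fin}\Bigr),\qquad
\varphi_{e,\tau,\tau'}=N^{e,\tau}\lor
\Bigl(\xi\U\bigl(\#\land(N^{e,\tau'}\U(\#\lor\rmk))\bigr)\Bigr),
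\]
where the conjunction is over all tests. The formula $\varphi_{e,\tau,\tau'}$
holds throughout $w$ iff $w$ does not fail the test $(e,\tau,\tau')$.

$(ii)$ Number the tests $1,\dots,m$. Add to $\TO_0$ the axioms
$\textit{Fin}\to Y_0$, $Y_l\to\Rn Y_l$ and $Y_l\to\Ln Y_l$, for $0\le l\le m$.
For the $l$th test $(e,\tau,\tau')$, take fresh atoms $A,B,P,D,D'$ and add the
following axioms, in which $a$ ranges over $\Delta\setminus\{\#\}$:
\begin{gather*}
Y_{l-1}\land\rmk\to X,\qquad Y_{l-1}\land\rmk\to\Rb X\qquad(X\in\{A,B\}),\\
N^{e,\tau}\to A,\qquad N^{e,\tau'}\to B,\qquad \lm\land\Rb A\to Y_l,\\
d\land\Rb B\to\Ln P\quad(d\in\{\#,\rmk\}),\qquad
P\land a\to\Ln P,\qquad P\land a\to A,\\
d\land\Rb A\to\Rn D\quad(d\in\{\lm,\#\}),\qquad
D\land a\to\Rn D,\qquad D\land\#\to\Rn D',\\
D'\land a\to\Rn D',\qquad D'\land a\to B.
\end{gather*}
The resulting ontology is linear, and the query is $Y_m$. It suffices to show
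that, over a consistent ABox, $Y_l$ is derived iff $Y_{l-1}$ is derived and
the framed word does not fail the $l$th test.

If $Y_{l-1}$ is not derived, then $A$ holds at only finitely many times, and
so $Y_l$ is not derived either. Suppose that $Y_{l-1}$ is derived. Then the
ABox frames a word $w$. Let $d_0<\dots<d_z$ be the positions of $\lm$, the
letters $\#$ in $w$, and $\rmk$. Let \emph{zone} $j$ be the interval strictly
between $d_{j-1}$ and $d_j$. Both $A$ and $B$ hold at $d_1,\dots,d_z$ and
after $d_z$. Within the zones, they are derived from $N^{e,\tau}$ and
$N^{e,\tau'}$, respectively, and in exactly two other ways:
\begin{description}\itemsep0pt
\item[$(\alpha)$] if $\Rb B$ holds at $d_j$, then $A$ holds throughout zone $j$;
\item[$(\beta)$] if $\Rb A$ holds at $d_{j-1}$, then $B$ holds throughout zone $j+1$.
\end{description}

Suppose that $w$ fails the test. Then $N^{e,\tau}$ is false at some $i$ in a
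zone $j$, and $N^{e,\tau'}$ is false at some $i'$ in zone $j+1$. Deriving $A$
at $i$ requires $(\alpha)$, and so requires $B$ at $i'$. Deriving $B$ at $i'$
requires $(\beta)$, and so requires $A$ at $i$. Neither can be derived first.
Hence $\Rb A$ is false at $d_0$, and $Y_l$ is not derived.

Suppose that $w$ does not fail the test. We show, for $j=z,\dots,1$, that
$\Rb A$ holds at $d_{j-1}$ and $\Rb B$ holds at $d_j$. For $j=z$, this follows
from $(\alpha)$. Assume the claim for $j+1$. If $N^{e,\tau}$ holds throughout
zone $j$, then $\Rb A$ holds at $d_{j-1}$, and $(\beta)$ gives $\Rb B$ at
$d_j$. Otherwise, $N^{e,\tau'}$ holds throughout zone $j+1$. Then $\Rb B$
holds at $d_j$, and $(\alpha)$ gives $\Rb A$ at $d_{j-1}$. The case $j=1$
yields $Y_l$.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have determined the complexity of all three rewritability problems for
linear Horn ontologies with $\nx$ and $\Box$ and for positive queries, with or
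without `since' and `until'. Recognising $\textsc{AC}^0$ data complexity is
\PS-complete throughout. Unless $\textsc{ACC}^0=\textsc{NC}^1$, recognising
$\textsc{ACC}^0$ data complexity is \PS-complete for $\Hn$ OMPQs and
\ES-complete with either extension. A single pebble opens the same gap for
two-way automata. Some related problems are not resolved here.

\smallskip\noindent\textbf{1.} The \textsc{coNP} and $\Pi^p_2$ bounds of
\cite{KRSZ}, for Krom ontologies with atomic queries and for core ontologies
with existential queries, assume that the ontology has no $\Box$. We do not
know whether they extend. We have also not considered `since' and `until'
inside ontologies.

\smallskip\noindent\textbf{2.} The ontology in Theorem~\ref{th:hard}\,$(ii)$
has polynomially many $\Box$-concepts. How many are needed for \ES-hardness?

\smallskip\noindent\textbf{3.} For connected linear monadic datalog with
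$\nx$, membership in $\textsc{AC}^0$ and in $\textsc{ACC}^0$ is decidable in
\ES{} \cite{AGRZ}. It would be interesting to know whether these two problems
also differ in complexity.

\end{document}
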